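# Local differential privacy on networks with shared edges: attainable information and optimal change point localisation

Claude

*Autonomous unpublished manuscript*

## Abstract

In an undirected network every edge is known to two users. The usual information inequalities for local differential privacy (LDP) require independent users and do not apply. We characterise the Fisher information that locally private protocols, with unlimited interaction, can extract from an inhomogeneous Bernoulli network. Under both edge and node LDP, it is dominated by the information in a noisy linear sketch of each adjacency list. Every admissible sketch is attainable without interaction, up to a constant factor under node LDP and a logarithmic factor under edge LDP.

We deduce the minimax rate of change point localisation under both constraints, and show that randomised response is polynomially suboptimal. For long series and every class of changes, private detection reduces to a non-adaptive Gaussian design problem. In particular, under node LDP a change in an $n$-node network can require $\sqrt n/\log n$ times more data than the corresponding two-sample test.

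## 1 Introduction

Contact, messaging and friendship networks are stored in pieces, with each person knowing their own links. Under LDP, each person randomises this list before reporting on it. Most protocols for graphs have this form, and many use several rounds (Qin et al., 2017; Imola et al., 2021; Dhulipala et al., 2022). When the network is observed repeatedly, a basic task is to find the times at which its distribution changes (Wang et al., 2021).

Li, Berrett and Yu (2022) initiated the study of this task under LDP. They work in two settings where the privatised units are independent: edges privatised one at a time, and rows of a bipartite network. They point out that node privacy in a general graph must deal with the symmetry of the adjacency matrix. They also expect interaction within a network to be useless, and leave interaction across time open.

For independent users, the limits of LDP are described by contraction inequalities and Fisher information bounds (Duchi et al., 2018; Barnes et al., 2020; Duchi and Ruan, 2024; Steinberger, 2024). With shared edges, the reports are dependent, and a common edge can even serve as a secret key. Interactive lower bounds are known for particular statistics, such as subgraph counts (Eden et al., 2023; Chen and Peng, 2026). Raskhodnikova et al. (2026) obtain constant-round lower bounds under a different notion of node privacy, and identify overlapping inputs as the main obstacle. We know of no earlier description of all the information that such protocols can extract.

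Our contributions are as follows.

- We characterise the attainable Fisher information matrices for undirected networks under edge and node LDP (Theorem 1). The result holds for all network sizes, edge probabilities and numbers of rounds. It gives the Cramér–Rao bound for every smooth functional up to constants (Corollary 2).

- We determine the phase transition and the minimax rate for change point localisation (Theorems 3 and 4). The lower bound allows interaction within and across networks, and the algorithm is non-interactive. The bounds match up to constants when the length of the series is comparable to the spacing, and up to logarithms in general.

- For every class of changes from an unknown baseline, and polynomially long series, a fixed random sketch is essentially as good as any interactive mechanism (Theorem 5). The order of the data is essential here, since interaction gains a polynomial factor when the two distributions alternate (Theorem 6).

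**Notation.** Let $n\ge2$, let $E$ be the set of the $N=\binom n2$ pairs of nodes, and let $E_i$ be the set of pairs containing $i$. A network is a vector $A\in\{0,1\}^E$, and $A_i=(A_e)_{e\in E_i}$ is the list of user $i$. We write $\|\cdot\|$ for Euclidean and operator norms, $\preceq$ for the positive semidefinite order, and $\zeta,\zeta_i$ for standard Gaussian vectors. The letters $c,C$ denote positive absolute constants that may vary. Throughout, $\alpha,\rho\in(0,1]$.

### 1.1 Problem setup

**Definition 1 (Inhomogeneous Bernoulli network, IBN).** A network $A$ is an IBN with parameter $\theta\in[0,1]^E$ if its entries are independent and $A_e\sim\mathrm{Ber}(\theta_e)$. We put $v_e=\theta_e(1-\theta_e)$ and $V=\mathrm{diag}(v_e)$.

**Assumption 1.** The networks $A(1),\dots,A(T)$ are independent IBNs with parameters $\theta(t)\in[0,\rho]^E$. The parameter changes exactly at $\eta_1<\dots<\eta_K$. With $\eta_0=1$ and $\eta_{K+1}=T+1$, all spacings $\eta_k-\eta_{k-1}$ are at least $\Delta$, and
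$$\sqrt2\,\|\theta(\eta_k)-\theta(\eta_k-1)\|\ge\kappa_0n\rho,\qquad k=1,\dots,K.$$

The left side is the Frobenius norm of the change in the expected adjacency matrix. Estimators are consistent if $\widehat K=K$ and $\max_k|\widehat\eta_k-\eta_k|=o(\Delta)$ with probability tending to one.

## 2 Network local differential privacy

**Definition 2 (Protocol).** A protocol starts with public randomness $z_0$ and has finitely many steps. At step $k$, a speaker $i_k$ determined by $z_{<k}$ publishes $z_k$, drawn from a density $q_k(\cdot\mid A_{i_k},z_{<k})$. This density is specified for every possible list. For a complete or partial transcript $z$, put
$$f_i(z,x)=\prod_{k:\,i_k=i}q_k(z_k\mid x,z_{<k}).$$
Given $A=a$, the transcript has density $q(z\mid a)=\prod_if_i(z,a_i)$. The protocol is *non-interactive* if each user speaks once, using only $z_0$ and their list.

**Definition 3 (Node and edge LDP).** A protocol is *node $\alpha$-LDP* if $f_i(z,x)\le e^\alpha f_i(z,x')$ for all $i,z,x,x'$. It is *edge $\alpha$-LDP* if this holds whenever $x$ and $x'$ differ in one entry.

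These are interactive versions of the adjacency-list definitions of Qin et al. (2017). Privatising edges one at a time is a special case of edge LDP. Node LDP constrains each user's own messages, whereas the notion of Raskhodnikova et al. (2026) also limits what the other users reveal about that user.

A *mechanism* for dynamic networks runs an $\alpha$-LDP protocol on each $A(t)$ in turn, choosing it from all earlier transcripts. As in Li et al. (2022), users do not return to earlier raw data.

## 3 Fundamental limits

### 3.1 The attainable Fisher information

Let $J(\theta)$ be the Fisher information matrix of the transcript of a protocol run on one IBN.

**Definition 4 (Design).** An *edge design* is a matrix $M=\sum_iM_i$, where $M_i\succeq0$ is supported on $E_i\times E_i$ and $M_{ee}\le\alpha^2$ for every $e$. It is a *node design at $\theta$* if also $\operatorname{tr}(VM_i)\le\alpha^2$ for every $i$. Define $F_\theta(M)$ by
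$$u^\top F_\theta(M)u=\min_y\big\{(u-y)^\top V^{-1}(u-y)+y^\top My\big\}.\tag{1}$$

Equivalently, $F_\theta(M)=B^\top(I+BVB^\top)^{-1}B$ whenever $B^\top B=M$. This is the information that would result if $A$ were $\mathcal N(\theta,V)$, with $V$ known, and each user released $M_i^{1/2}A_i+\zeta_i$. Put $\ell_n=1$ under node LDP and $\ell_n=\log n$ under edge LDP.

**Theorem 1.** *Let $\theta\in(0,1)^E$. Consider either edge $\alpha$-LDP with edge designs, or node $\alpha$-LDP with node designs at $\theta$.*

*(a) For every protocol there is a design $M$ with $J(\theta)\preceq CF_\theta(M)$.*

*(b) For every design $M$ there is a non-interactive protocol with $J(\theta)\succeq c\,\ell_n^{-1}F_\theta(M)$.*

*(c) Suppose edge LDP is replaced by the requirement that transcripts of networks differing in one edge have $\chi^2$-divergence at most $e^{\alpha^2}-1$. Then (a) holds with $C=(e^{\alpha^2}-1)/\alpha^2$, and (b) holds with $c\,\ell_n^{-1}$ replaced by $1$.*

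Thus, up to the stated factors, interaction within a network adds no Fisher information in any direction. In (c) the two bounds agree as $\alpha\to0$. The protocol in (b) may depend on $\theta$, as is usual in private efficiency theory.

The main difficulty is (a) under node LDP. A user may report a function, such as a parity, that is sensitive to every edge, and the other endpoints may help to decode it. We show that privacy makes a random quarter of the users effectively silent. Edges to silent users are unshared and obey Bessel's inequality. A switching argument then transfers this bound to the shared edges.

Splitting a randomiser into an informative and an uninformative part is an idea used by Joseph et al. (2019), and is related to information percolation (Polyanskiy and Wu, 2020). The edge case adapts the argument of Stam (1959). In (b) we use the sign rounding behind Grothendieck's inequality (Rietz, 1974). Logarithmic-cost replacements of Gaussian noise under pure privacy have precedents in Hardt and Talwar (2010) and Chen and Peng (2026).

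For a functional with gradient $a\in\mathbb R^E$, the Cramér–Rao bound is $J^-(a)=\sup_u\{2a^\top u-u^\top Ju\}$. Define the quadratic vertex cover number
$$\mathrm{vc}(a)=\min\Big\{\sum_iy_i^2:\ y\ge0,\ y_i+y_j\ge|a_{ij}|\text{ for all }i\ne j\Big\}.$$

**Corollary 2.** *Up to absolute constants, the infimum of $J^-(a)$ over all protocols is*
$$a^\top Va+\frac{\mathrm{vc}(a)}{\alpha^2}\quad\text{under edge LDP},\qquad\frac{a^\top Va+\mathrm{vc}(a)}{\alpha^2}\quad\text{under node LDP}.$$

### 3.2 Change point localisation

Define the signal per network $\lambda$ and the effective dimension $p$ by
$$\begin{aligned}
\text{edge LDP:}&\quad\lambda=\kappa_0^2\rho^2n^2\alpha^2,&&p=n\max(1,n\rho\alpha^2);\\
\text{node LDP:}&\quad\lambda=\kappa_0^2\rho^2n^2\alpha^2/\max(1,n\rho),&&p=n.
\end{aligned}$$

**Theorem 3.** *Let $T\ge3\Delta$ and $\kappa_0\le1/320$, and put*
$$m=\Big\lfloor c\min\Big\{\Delta,\ \frac1\lambda+\frac p{\Delta\lambda^2}\Big\}\Big\rfloor.$$
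*For every mechanism and estimator, there is a model satisfying Assumption 1 with $K=1$ under which $\mathbb P(|\widehat\eta-\eta_1|\ge m/2)\ge1/4$.*

Consistency is therefore impossible when $\Delta\lambda\lesssim\sqrt p$.

The proof does not compute a $\chi^2$-divergence between mixtures. The trace of $J$ limits how much is learnt about the change, and the operator norm of $J$ limits how much that knowledge helps later. This two-stage scheme follows Acharya et al. (2022). We implement it with a logarithmic Sobolev inequality, as in Aras et al. (2019), and a transport inequality, as in Braverman et al. (2016).

## 4 Optimal private change point algorithms

Fix a large absolute constant $r$, and draw independent public random signs $s^l_{i,e}$ for $l\le r$ and $e\in E_i$.

**Edge LDP.** User $i$ splits $E_i$ into at most $k=\lceil n\rho\alpha^2\rceil$ fixed groups of size at most $\lceil n/k\rceil$. For each group $G$ and each $l$, they release $\sum_{e\in G}s^l_{i,e}A_e$ plus Laplace noise of scale $r/\alpha$.

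**Node LDP.** Let $\beta=\frac12\max(1,n\rho)^{-1/2}$. For each $l$, user $i$ releases two $\pm1$ bits. Their means are $\tanh(\alpha/4r)$ times the cosine and the sine of $\beta\sum_{e\in E_i}s^l_{i,e}A_e$.

Both protocols are $\alpha$-LDP by composition. They are private versions of the count sketch (Charikar et al., 2002) and of random Fourier features (Rahimi and Recht, 2007). Let $X$ be the vector of all reports, multiplied by $c\alpha$ in the edge case and by $c$ in the node case.

**Algorithm 1.** The inputs are an integer $L$, the spacing $\Delta$ and a threshold $\gamma$.

1. Divide time into $L$ residue classes. Each class draws its own signs and keeps them throughout.
2. Cut time into blocks of length $Lh$, where $h=\lfloor\Delta/(20L)\rfloor$. Within a class, let $\bar X_j$ be the average over block $j$.
3. Flag block $j$ if $\langle\bar X_{j+1}-\bar X_{j-1},\bar X_{j+2}-\bar X_{j-2}\rangle\ge\gamma/2$ in a majority of classes. Retain it if none of the previous four blocks is flagged.
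4. For each retained $j$ and each class, set $\widehat u=\bar X_{j+4}-\bar X_{j-2}$ and $\widehat\mu=(\bar X_{j+3}+\bar X_{j-1})/2$. Let $t_1<\dots<t_{3h}$ be the times of the class in blocks $j,j+1,j+2$. Let $\widehat k\in\{0,\dots,3h\}$ minimise $\sum_{i\le k}\langle\widehat u,X(t_i)-\widehat\mu\rangle$.
5. For each retained $j$, output the median of $t_1+\widehat kL$ over the classes.

**Theorem 4.** *Let Assumption 1 hold and let $\varepsilon\le1/2$. Take $L=\lceil C\log(T/(\Delta\varepsilon))\rceil$ and $\gamma=c\lambda$. If $\Delta\ge CL(1+\sqrt p/\lambda)$, then with probability at least $1-\varepsilon$,*
$$\widehat K=K\quad\text{and}\quad\max_k|\widehat\eta_k-\eta_k|\le CL\Big(1+\frac1\lambda+\frac{Lp}{\Delta\lambda^2}\Big).$$

Theorems 3 and 4 place the phase transition at $\Delta\lambda\asymp\sqrt p$. When $T/\Delta$ and $1/\varepsilon$ are bounded, they give the minimax error $1/\lambda+p/(\Delta\lambda^2)$ up to constants and rounding.

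For $n\rho\alpha^2\ge1$, the edge LDP boundary is $\kappa_0^2\rho^{3/2}n\Delta\alpha\asymp1$. Randomised response is optimal when edges are privatised one at a time (Li et al., 2022). Once users may process their whole list, it needs $1/(\alpha\sqrt\rho)$ times more data than necessary.

## 5 Interaction across time

For structured changes, one might hope to learn the direction of the change and then measure along it. We show that this is essentially impossible when the baseline is unknown.

Let $\mathcal D\subset[-\rho/4,\rho/4]^E$ be any set of changes. Suppose $\Delta$ networks with parameter $\theta$ are followed by $\Delta$ networks with parameter $\theta+D$, where $\theta\in\Theta_\rho=[\rho/4,3\rho/4]^E$ is unknown. We test $D=0$ against $D\in\mathcal D$. Let $\mathcal R(\mathcal D,\Delta)$ be the infimum, over mechanisms and tests, of the sum of the two worst-case error probabilities.

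Write $F_\circ$ for $F_\theta$ at $\theta^\circ\equiv\rho/2$. Let $\mathcal G(\mathcal D,m)$ be the same minimax risk in the following Gaussian problem. The statistician draws a design $M$ at $\theta^\circ$ from a distribution of their choice, and then observes $M$ and
$$\sqrt m\,F_\circ(M)^{1/2}D+\zeta.$$

**Theorem 5.** *Suppose $\|D\|\le R/\sqrt\Delta$ on $\mathcal D$, with $R\ge1$, and put $\omega=(nR/(\rho\alpha))^C\Delta^{-1/8}$. Under either privacy constraint,*
$$\mathcal G(\mathcal D,C\Delta)-\omega\ \le\ \mathcal R(\mathcal D,\Delta)\ \le\ \mathcal G(\mathcal D,c\Delta/\ell_n)+\omega.$$

The upper bound uses one pilot estimate of the baseline and then repeats a single non-interactive protocol. Theorem 5 is a statistical analogue of the result of Li, Nguyen and Woodruff (2014) that turnstile streaming algorithms can be replaced by linear sketches.

Now consider the appearance of two communities:
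$$\mathcal D_1=\big\{(\kappa_0\rho\,\sigma_i\sigma_j)_{\{i,j\}\in E}:\ \sigma\in\{\pm1\}^n\big\},\qquad\kappa_0\le1/4.$$

**Theorem 6.** *Let $\Delta\ge(n/(\rho\alpha))^C$ and $\Delta\lambda\le c\sqrt p$.*

*(a) Under either constraint, $\mathcal R(\mathcal D_1,\Delta)\ge1/2$.*

*(b) Under node LDP, suppose also that $\Delta\lambda\ge C\log n$. If the $2\Delta$ networks instead alternate between $\theta$ and $\theta+D$, then some mechanism and test have risk at most $1/4$.*

A rank-one change is thus as hard to detect as an arbitrary change of the same size. With alternating data, a noisy power method (Hardt and Price, 2014) lowers the node LDP requirement on $\Delta\lambda$ from $\sqrt n$ to $\log n$. Without privacy the two orderings are the same experiment. With privacy they differ, because the old distribution cannot be measured again once a promising direction has been found.

## 6 Conclusion

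The table gives the boundaries for consistent localisation when $n\rho\alpha^2\ge1$, ignoring logarithms.

| No privacy (Wang et al., 2021) | One edge at a time (Li et al., 2022) | Edge LDP | Node LDP |
|---|---|---|---|
| $\kappa_0^2\rho n\Delta\asymp1$ | $\kappa_0^2\rho^2n\Delta\alpha^2\asymp1$ | $\kappa_0^2\rho^{3/2}n\Delta\alpha\asymp1$ | $\kappa_0^2\rho n^{1/2}\Delta\alpha^2\asymp1$ |

All our results assume $\alpha\le1$ and independent edges, so they do not cover the dependent bipartite rows of Li et al. (2022). Theorems 5 and 6 need $\Delta$ to exceed a large polynomial in $n/(\rho\alpha)$, whereas Theorems 1, 3 and 4 do not. We do not know whether that restriction, or the factor $\log n$ in Theorem 1(b), can be removed.

## A Proofs of results in Section 3

By (1), $F_\theta(M)$ is increasing and concave in $M$. It satisfies $F_\theta(M)\preceq M$ and $F_\theta(M)\preceq V^{-1}$, and $F_\theta(xM)\preceq xF_\theta(M)$ for $x\ge1$.

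Each pair belongs to two of the sets $E_i$, so $\|\sum_iM_i\|\le2\max_i\|M_i\|$. For a node design this gives $\|V^{1/2}MV^{1/2}\|\le2$, and hence
$$M/3\preceq F_\theta(M)\preceq M.\tag{2}$$

If $h_i$ depends only on $A_i$ and on independent randomness belonging to $i$, then
$$\operatorname{Var}\Big(\sum_ih_i\Big)\le2\sum_i\operatorname{Var}(h_i).\tag{3}$$
Indeed, in the Hoeffding decomposition each non-empty set of variables occurs in at most two of the $h_i$.

**Proof of Theorem 1(a), edge LDP.** Let $A^{\oplus e}$ be $A$ with entry $e$ flipped, and put
$$\xi_e=(1-2A_e)\Big(\frac{q(Z\mid A^{\oplus e})}{q(Z\mid A)}-1\Big).$$
The product $q(z\mid A)\xi_e$ is the difference between the transcript densities at $A_e=1$ and $A_e=0$. The score of $Z$ is therefore $\mathbb E[\xi\mid Z]$. It also equals $\mathbb E[V^{-1}(A-\theta)\mid Z]$. Since $\mathbb E[\xi\mid A]=0$, for all $u$ and $y$,
$$u^\top Ju\le\mathbb E\big\{(u-y)^\top V^{-1}(A-\theta)+y^\top\xi\big\}^2=(u-y)^\top V^{-1}(u-y)+y^\top\widetilde My,$$
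where $\widetilde M=\mathbb E\xi\xi^\top$. Thus $J\preceq F_\theta(\widetilde M)$.

Given $A$, the vector $\xi$ evaluated at partial transcripts is a martingale. When $i$ speaks, its increment $d_k\xi$ is supported on $E_i$. Orthogonality of the increments gives
$$\widetilde M=\sum_i\widetilde M_i,\qquad\widetilde M_i=\sum_k\mathbb E\big[1\{i_k=i\}\,d_k\xi\,d_k\xi^\top\big].\tag{4}$$
The likelihood ratio in $\xi_e$ has mean one and lies in $[e^{-2\alpha},e^{2\alpha}]$. Hence $\widetilde M_{ee}\le4\sinh^2\alpha\le6\alpha^2$, and $\widetilde M/6$ is a design.

In the setting of (c), $\widetilde M_{ee}\le e^{\alpha^2}-1$, which gives the stated constant. ∎

**Proof of Theorem 1(a), node LDP.**

*Step 1: silent users.* Let $\mathbb Q$ be the law of the transcript when all lists are zero, and put
$$G_i(z,x)=\frac43\,\frac{f_i(z,x)}{f_i(z,0)}-\frac13.$$
Extend $G_i$ multi-affinely to $x\in[0,1]^{E_i}$. Privacy gives
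$$1/7\le G_i\le4,\qquad|G_i-1|\le3\alpha.\tag{5}$$

Under $\mathbb Q$, each $G_i(\cdot,x)$ is a martingale that moves only when $i$ speaks. The same holds for its partial derivatives $\partial_eG_i$. A product of such processes over distinct users is again a martingale, since only one factor moves at each step.

Let $S$ contain each user independently with probability $3/4$. Define the joint law of $(S,A,Z)$ by giving it density $\prod_{i\in S}G_i(z,A_i)$ with respect to the product of the law of $S$, the IBN law and $\mathbb Q$. Since $\frac34G_i+\frac14=f_i(z,\cdot)/f_i(z,0)$, the pair $(A,Z)$ has its original law.

Set $Y_e=A_e$ if both endpoints of $e$ are in $S$, and $Y_e=\theta_e$ otherwise. An edge of the second kind occurs in at most one factor and can be integrated out. Hence, given $(S,Y)$, the transcript has $\mathbb Q$-density
$$\Pi=\prod_{i\in S}G_i(z,Y_i).$$

*Step 2: the score.* For $e=\{i,j\}$, define
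$$m_{i,e}=1\{i\in S\}\frac{\partial_eG_i(Z,Y_i)}{G_i(Z,Y_i)},\qquad\xi_e=m_{i,e}+m_{j,e}+(1-2Y_e)\,m_{i,e}m_{j,e}.$$
If $i,j\in S$, then $\Pi\xi_e$ is the difference between the values of $\Pi$ at $Y_e=1$ and $Y_e=0$. Otherwise $\Pi\xi_e=\partial\Pi/\partial\theta_e$. Differentiating the marginal density of $Z$ therefore shows that its score is $\mathbb E[\xi\mid Z]$. In particular, $J\preceq\mathbb E\xi\xi^\top$.

By Step 1, $\Pi m_{i,e}$ and $\Pi\xi_e$ are $\mathbb Q$-martingales. So $m_{i,e}$ and $\xi_e$ are martingales started at zero under the joint law, given $(S,Y)$. When $i$ speaks, only coordinates in $E_i$ move, and
$$d_k\xi_e=\{1+(1-2Y_e)m_{j,e}\}\,d_km_{i,e}.$$
For $i\in S$, the factor in braces is either one or a ratio of two values of $G_j$. By (5) it lies in $(0,28]$. Thus $\mathbb E\xi\xi^\top$ has the decomposition (4), with
$$(\widetilde M_i)_{ee}\le C\,\mathbb Em_{i,e}^2\le C\,\mathbb E\big[1\{i\in S\}\,\partial_eG_i(Z,Y_i)^2\big]\le C\alpha^2.\tag{6}$$

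*Step 3: switching.* Let $e=\{i,j\}$. The derivative $\partial_eG_i(Z,Y_i)$ does not involve $Y_e$, so it is unchanged when $j$ is added to $S$. Adding $j$ multiplies the joint density of $(S,A,Z)$ by $3G_j(Z,A_j)\le12$. Therefore
$$\mathbb E\big[1\{i\in S\}\,\partial_eG_i(Z,Y_i)^2\big]\le13\,\mathbb E\big[1\{i\in S,\ j\notin S\}\,\partial_eG_i(Z,Y_i)^2\big].\tag{7}$$

Now fix $z$, a set $S\ni i$, and the edges inside $S$. Regard $G_i(z,A_i)$ as a function of independent variables $A_{ij}\sim\mathrm{Ber}(\theta_{ij})$, $j\notin S$. Its first-order Fourier coefficients are $\sqrt{v_{ij}}\,\partial_{ij}G_i(z,Y_i)$. Bessel's inequality and (5) give
$$\sum_{j\notin S}v_{ij}\,\partial_{ij}G_i(z,Y_i)^2\le9\alpha^2.$$
With (6) and (7), this yields $\operatorname{tr}(V\widetilde M_i)\le C\alpha^2$. So $\widetilde M/C$ is a node design, and (2) completes the proof. ∎

For the converse we prove a slightly stronger statement, which is also needed in Appendix C.

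**Lemma 7.** *For each design $M$ at $\theta$, there is a non-interactive $\alpha$-LDP protocol with a statistic $U$ of dimension at most $n^2$, such that $\max_a\mathbb E[\|U\|^3\mid A=a]\le n^C$. At $\theta$, we have $\operatorname{Cov}(U)\preceq I$, and the Jacobian $B$ of $\mathbb EU$ satisfies $B^\top B\succeq c\,\ell_n^{-1}F_\theta(M)$.*

**Proof.** *Edge LDP.* Put $\tau=2\log n$. Let $\nu$ have independent integer entries with $\mathbb P(\nu_e=k)\propto e^{-\tau|k|}$, drawn separately by each user. User $i$ releases
$$M_i^{1/2}(A_i+2\tau\nu/\alpha)+\sqrt{2\tau}\,\zeta_i.$$

Let $\varphi$ be the density of the added noise, and let $w$ be a column of $M_i^{1/2}$, so that $\|w\|\le\alpha$. Put $d=\pm2\tau w/\alpha$. Shifting one entry of $\nu$ shows that $\varphi(y+d)\le e^\tau\varphi(y)$. Since $\varphi$ is a Gaussian mixture, $\log\varphi(y)+\|y\|^2/(4\tau)$ is convex. Hence
$$\langle d,\nabla\log\varphi(y)\rangle\le\tau+\|d\|^2/(4\tau)\le2\tau.$$
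Thus $|\langle w,\nabla\log\varphi\rangle|\le\alpha$ everywhere, which gives edge $\alpha$-LDP.

As $\operatorname{Var}(\nu_e)\le4/n^2$ and $\|M_i\|\le n\alpha^2$, the noise covariance is at most $C\ell_nI$. The stacked release $W$ has mean $B_0\theta$, where $B_0^\top B_0=M$. Take $U=(C\ell_n)^{-1/2}(I+B_0VB_0^\top)^{-1/2}W$.

*Node LDP.* Draw public vectors $\zeta_i\in\mathbb R^{E_i}$. For user $i$, put
$$w_e=\alpha^{-1}(M_i)_{ee}^{1/2}\operatorname{sign}\big((M_i^{1/2}\zeta_i)_e\big).$$
Then $|w_e|\le1$ and $\sum_ev_ew_e^2\le1$. Let $\phi(x)=\sin(\frac12\langle w,x-\theta\rangle)$. Holding $\phi$ fixed, the derivative of $\mathbb E\phi(A_i)$ in the $e$th parameter, at $\theta$, is
$$\frac{w_e}2\int_0^1\mathbb E\cos\Big(\frac12\sum_{e'\ne e}w_{e'}(A_{e'}-\theta_{e'})+\frac{w_e}2(t-\theta_e)\Big)dt=c_ew_e.$$
The inequality $\cos x\ge1-x^2/2$ shows that $c_e\in[3/8,1/2]$.

The user keeps each entry $A_e$ with probability $3/(8c_e)$, and otherwise replaces it by a fresh $\mathrm{Ber}(\theta_e)$ variable. After this step the gradient is exactly $3w/8$. They release a $\pm1$ bit $z_i$ with mean $\tanh(\alpha/2)$ times $\phi$ of the modified list. This is node $\alpha$-LDP.

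Take $U=(z_i\zeta_i)_i/\sqrt2$. By (3), $\operatorname{Cov}(U)\preceq I$. Since $\mathbb E\zeta_iw^\top=\alpha^{-1}\sqrt{2/\pi}\,M_i^{1/2}$, we obtain $B^\top B\succeq cM$.

The moment bound is immediate in both cases. ∎

**Proof of Theorem 1(b) and (c).** The information inequality gives $J\succeq B^\top B$, which proves (b). For the remaining half of (c), release $B_0A+\zeta$. Flipping edge $e$ gives $\chi^2$-divergence $e^{M_{ee}}-1$, and the same argument gives $J\succeq F_\theta(M)$. ∎

**Proof of Corollary 2.** Convex conjugation gives $F_\theta(M)^-(a)=a^\top Va+M^-(a)$. It also gives $M^-(a)=\min\sum_iM_i^-(a_i)$, where the minimum is over splittings $a=\sum_ia_i$ with $a_i$ supported on $E_i$.

Since $a_ia_i^\top\preceq M_i^-(a_i)M_i$, we have $M_i^-(a_i)\ge\|a_i\|_\infty^2/\alpha^2$. For node designs we also have $M_i^-(a_i)\ge a_i^\top Va_i/\alpha^2$. Moreover,
$$\sum_i\|a_i\|_\infty^2\ge\mathrm{vc}(a),\qquad\sum_ia_i^\top Va_i\ge a^\top Va/2.$$
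Theorem 1(a) now gives both lower bounds.

Conversely, take an optimal cover $y$ and split $a_{ij}$ between $i$ and $j$ in the ratio $y_i:y_j$. Then $\|a_i\|_\infty\le y_i$ and $\sum_ia_i^\top Va_i\le a^\top Va$. Under edge LDP, release $\langle a_i,A_i\rangle$ with Laplace noise of scale $y_i/\alpha$, and sum the reports. Under node LDP, apply Theorem 1(b) with $M_i=\alpha^2a_ia_i^\top/\{2(y_i^2+a_i^\top Va_i)\}$. ∎

We next record a form of the Hellinger chain rule (compare Jayram, 2009). Write $H^2(P,P')=1-\int\sqrt{dP\,dP'}$.

**Lemma 8.** *Let $P$ and $P'$ be laws of $(Z_1,\dots,Z_T)$. Let $H_t^2$ be the squared Hellinger distance between their conditional laws of $Z_t$ given $Z_{<t}$. If $\mathbb E_P\sum_tH_t^2\le x<1$, then $\mathrm{TV}(P,P')\le4x^{1/4}$.*

**Proof.** Let $\tau$ be the first $t$ with $\sum_{k\le t}H_k^2>\sqrt x$. Whether $\tau=t$ is known before $Z_t$ is drawn. Let $P''$ use the kernels of $P'$ before $\tau$, and those of $P$ from $\tau$ on.

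Normalising the geometric mean of each pair of kernels shows that $\int\sqrt{dP\,dP''}\prod_{t<\tau}(1-H_t^2)^{-1}=1$. Hence $H^2(P,P'')\le\sqrt x$, and $\mathrm{TV}(P,P'')\le\sqrt2\,x^{1/4}$. Finally, by Markov's inequality,
$$\mathrm{TV}(P'',P')\le P''(\tau\le T)\le\sqrt x+\sqrt2\,x^{1/4}.\qquad∎$$

**Proof of Theorem 3.** Put $b=\lambda/(\kappa_0\rho)^2$. On $\Theta_\rho$ we have $v_e\ge\rho/16$. Every design therefore has $\operatorname{tr}M_i\le Cb/n$, and $\|F_\theta(M)\|\le C\min(b/n,1/\rho)$. Consequently,
$$\operatorname{tr}F_\theta(M)\le Cb,\qquad\|F_\theta(M)\|\le Cb/p.\tag{8}$$
By Theorem 1, the same bounds hold for $J(\theta)$.

Let $g\sim\pi=\mathcal N(0,I_N)$, and let $\Phi$ be the standard normal distribution function. Put
$$\delta=80\kappa_0\rho,\qquad\theta^g_e=\rho/2+\delta\{2\Phi(g_e)-1\}.$$
Then $\theta^g\in\Theta_\rho$, and $g\mapsto\theta^g$ is $\delta$-Lipschitz. The variables $2\Phi(g_e)-1$ are uniform on $[-1,1]$. By Markov's inequality, with probability at least $0.95$, at least half of them exceed $1/40$ in absolute value. On that event, the jump between $\theta^\circ$ and $\theta^g$ satisfies Assumption 1.

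We use two facts about $\pi$. For every probability measure $\pi'$,
$$\mathrm{KL}(\pi'\|\pi)\le\tfrac12\int\Big\|\nabla\log\frac{d\pi'}{d\pi}\Big\|^2d\pi',\qquad W_2^2(\pi',\pi)\le2\,\mathrm{KL}(\pi'\|\pi).$$
These are due to Gross (1975) and Talagrand (1996), respectively.

Suppose $t$ of the networks processed so far have parameter $\theta^g$, and the others have parameter $\theta^\circ$. Let $\pi_t$ be the posterior of $g$. Conditional Fisher informations add over time, so the first fact and (8) bound the mutual information between $g$ and the transcripts:
$$\mathbb E\,\mathrm{KL}(\pi_t\|\pi)\le Ct\delta^2b\le Ct\lambda.\tag{9}$$

Given the past, let $q_\theta$ be the law of the next transcript under parameter $\theta$. Integrating the Fisher information along a segment gives $H^2(q_\theta,q_{\theta'})\le C(b/p)\|\theta-\theta'\|^2$. Also $\int q_{\theta^g}\,d\pi=q_{\theta^\circ}$, because the mixture has independent $\mathrm{Ber}(\rho/2)$ edges. Joint convexity of $H^2$, applied to an optimal coupling of $\pi_t$ and $\pi$, gives
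$$\mathbb E\,H^2\Big(\int q_{\theta^g}\,d\pi_t,\ q_{\theta^\circ}\Big)\le C\frac{\delta^2b}p\,\mathbb EW_2^2(\pi_t,\pi)\le\frac{Ct\lambda^2}p.\tag{10}$$

We may assume $m\ge1$. We compare a change after time $\Delta$ with a change after time $\Delta+m$.

*Case 1: $p\ge\Delta\lambda$.* Let the change be from $\theta^g$ to $\theta^\circ$. The conditional laws under the two mixtures differ only at the $m$ intermediate times. By (10), their expected squared Hellinger distances sum to at most $Cm\Delta\lambda^2/p\le Cc$. For small $c$, Lemma 8 bounds the total variation distance by $0.1$.

*Case 2: $p<\Delta\lambda$.* Now $m\lambda\le2c$. Let the change be from $\theta^\circ$ to $\theta^g$, and consider the pair $(g,Z_{\le\Delta+m})$.

Under the later change, its components are independent and the transcripts have their no-change law. Under the earlier change, (9) and Pinsker's inequality place the pair within $C\sqrt{m\lambda}$ of the product of its marginals. By (10) and Lemma 8, the marginal of the transcripts is within $C(m^2\lambda^2/p)^{1/4}$ of the no-change law.

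The remaining transcripts are generated from this pair by the same kernel under both hypotheses. So the total variation distance is again at most $0.1$ for small $c$.

In both cases, the estimator errs by at least $m/2$ with probability at least $0.45$ under one of the two mixtures. Discarding the prior event of probability at most $0.05$ on which the jump is too small proves the theorem. ∎

## B Proofs of results in Section 4

**Lemma 9.** *The vector $X$ has dimension at most $Cp$. Given the signs, $\operatorname{Cov}(X)\preceq I$ for every $\theta\in[0,\rho]^E$. For any jump allowed by Assumption 1, the resulting change $u$ in the conditional mean of $X$ satisfies $\|u\|^2\ge c\lambda$ with probability at least $0.99$ over the signs.*

**Proof.** The dimension bound is immediate. In the edge case, the groups of one user are independent, and each report has variance at most $\rho\lceil n/k\rceil+2r^2/\alpha^2\le C/\alpha^2$. In the node case, each user releases $2r$ bits. The covariance bound follows from (3).

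Let $\theta'=\theta+D$ be the parameter after the jump. In the edge case, repetition $l$ contributes to $\|u\|^2$ a constant multiple of
$$W_l=\alpha^2\sum_i\sum_G\Big(\sum_{e\in G}s^l_{i,e}D_e\Big)^2.$$
Here $\mathbb EW_l=2\alpha^2\|D\|^2\ge\lambda$. By Minkowski's inequality, $\mathbb EW_l^2\le3(\mathbb EW_l)^2$.

In the node case, fix a user and a repetition, and put
$$\psi(\theta)=\mathbb E_\theta\exp\Big(\mathrm i\beta\sum_es_eA_e\Big)=\prod_e(1-\theta_e+\theta_e\exp(\mathrm i\beta s_e)).$$
Then $|\psi(\theta)|^2\ge1-n\rho\beta^2\ge3/4$. The argument of $\psi(\theta)$ is $\sum_es_e\vartheta(\theta_e)$, where $\vartheta(x)=\arg(1-x+x\exp(\mathrm i\beta))$. On $[0,\rho]$,
$$\vartheta'(x)=\frac{\sin\beta}{|1-x+x\exp(\mathrm i\beta)|^2}\in[0.95\beta,\ 4\beta/3].$$

The difference of arguments is therefore a Rademacher sum $\varphi_i$, whose variance $\varsigma_i\asymp\beta^2\|D_i\|^2$ is at most $4/9$. We have
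$$|\psi(\theta')-\psi(\theta)|^2\ge\tfrac32(1-\cos\varphi_i).$$
Using $x^2/2-x^4/24\le1-\cos x\le x^2/2$ and $\mathbb E\varphi_i^4\le3\varsigma_i^2$, we see that $1-\cos\varphi_i$ has mean at least $\varsigma_i/3$ and second moment at most $\varsigma_i^2$. So repetition $l$ contributes at least a constant multiple of $W_l=\alpha^2\sum_i(1-\cos\varphi_i)$. Again $\mathbb EW_l\ge c\lambda$, and $\mathbb EW_l^2\le9(\mathbb EW_l)^2$.

In both cases the $W_l$ are independent. Chebyshev's inequality finishes the proof for a large absolute $r$. ∎

**Proof of Theorem 4.** Take $\gamma$ to be the lower bound in Lemma 9. The assumption gives $h\ge1$ and $h\gamma\ge C\sqrt p$, with $C$ as large as needed. Call a block containing a change point a *change block*.

*Step 1: detection.* Fix a class. Suppose $j$ is a change block, or that blocks $j-2,\dots,j+2$ contain no change point, in which case we set $u=0$. Given the signs, the statistic in line 3 has mean $\|u\|^2$ and variance at most $4\|u\|^2/h+Cp/h^2$. By Chebyshev's inequality and Lemma 9, the class votes correctly with probability at least $0.9$.

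Classes are independent, so the majority is wrong with probability at most $e^{-cL}$. Suppose all these majorities are right. Change blocks are at least $20$ apart, so each change block $j^*$ yields exactly one retained block $j\in\{j^*-2,j^*-1,j^*\}$. No other block is retained.

*Step 2: refinement.* Fix a change point, one of these three values of $j$, and a class. Let $\mu$ be the midpoint of the means before and after the change. The vectors $\widehat u$ and $\widehat\mu$, and the observations in blocks $j,j+1,j+2$, are independent given the signs. By Lemma 9 and the inequalities of Markov and Chebyshev, with probability at least $0.95$,
$$\|u\|^2\ge\gamma,\qquad\langle\widehat u,u\rangle\ge\|u\|^2/2,\qquad\|\widehat u\|^2\le C(\|u\|^2+p/h),$$
and
$$|\langle\widehat u,\widehat\mu-\mu\rangle|\le C\|\widehat u\|/\sqrt h\le\|u\|^2/8.$$

On this event, the summands in line 4 have mean at most $-\|u\|^2/8$ before the change and at least $\|u\|^2/8$ after it. Their variances are at most $\|\widehat u\|^2$.

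The Hájek–Rényi inequality says that partial sums $S_k$ of independent centred variables, with variances at most $\sigma^2$, satisfy $\mathbb P(\max_{k\ge k_0}|S_k|/k\ge x)\le2\sigma^2/(k_0x^2)$. Apply it in both directions from the change. With overall probability at least $0.9$, the estimate from this class has error at most
$$CL\Big(1+\frac{\|\widehat u\|^2}{\|u\|^4}\Big)\le CL\Big(1+\frac1\gamma+\frac p{h\gamma^2}\Big).$$
The median over classes violates this bound with probability at most $e^{-cL}$.

A union bound over the $O(T/\Delta)$ events in the two steps completes the proof. ∎

## C Proofs of results in Section 5

In this appendix, $\mathsf P$ denotes a quantity bounded by a fixed power of $nR/(\rho\alpha)$. We may assume $\omega<1$.

**Proof of Theorem 5, lower bound.** Fix a mechanism. Give the baseline the prior $\theta^\circ+h$, where $h$ is $\mathcal N(0,nI/(\Delta\alpha^2))$ conditioned on the ball $\mathbb B=\{\|h\|\le\Delta^{-3/8}\}$. Since $\omega<1$, this prior is supported on $\Theta_\rho$.

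Let $z$ collect the first $\Delta$ transcripts. Let $\Gamma_t$ and $J_t$ be their conditional scores and Fisher informations at $\theta^\circ$. Put
$$\Gamma=\sum_{t\le\Delta}\Gamma_t,\qquad\Lambda=\frac{\Delta\alpha^2}nI+\sum_{t\le\Delta}J_t,\qquad\widehat h=\Lambda^{-1}\Gamma.$$

*Step 1: the posterior is nearly Gaussian.* Let $v=(\rho/2)(1-\rho/2)$. For $h\in\mathbb B$, the conditional likelihood ratio of transcript $t$ is
$$\mathbb E_{\theta^\circ}\Big[\prod_e\Big(1+h_e\frac{A_e(t)-\rho/2}v\Big)\,\Big|\,z_{\le t}\Big]=1+h^\top\Gamma_t+O(\mathsf P\|h\|^2),$$
where $\|\Gamma_t\|\le\mathsf P$. The function $\exp(h^\top\Gamma_t-h^\top J_th/2)$ has the same expansion, and its conditional mean under $\theta^\circ$ is $1+O(\mathsf P\|h\|^3)$. After normalisation, it defines a kernel within Kullback–Leibler divergence $\mathsf P\|h\|^4$ of the true one.

Let $L_h$ be the likelihood ratio of $z$. The chain rule and Pinsker's inequality give
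$$\mathbb E_{\theta^\circ}\Big|L_h-\exp\Big(h^\top\Gamma-\tfrac12\sum_th^\top J_th\Big)\Big|\le\mathsf P\big(\sqrt\Delta\,\|h\|^2+\Delta\|h\|^3\big)\le\mathsf P\Delta^{-1/8}.$$
Integrate over the prior and complete the square. In expected total variation, the posterior of $h$ is within $\mathsf P\Delta^{-1/8}$ of $\mathcal N(\widehat h,\Lambda^{-1})$ conditioned on $\mathbb B$.

Under parameter $\theta^\circ+h$, the conditional mean of $\Gamma_t$ has norm at most $\mathsf P\|h\|$. Hence $\mathbb E\|\Gamma\|\le\mathsf P\sqrt\Delta$, and $\mathbb E\|\widehat h+\Lambda^{-1/2}\zeta\|\le\mathsf P\Delta^{-1/2}$. By Markov's inequality, removing the conditioning costs at most $\mathsf P\Delta^{-1/8}$. We conclude that
$$\mathrm{TV}\big((z,h),\ (z,\widehat h+\Lambda^{-1/2}\zeta)\big)\le\mathsf P\Delta^{-1/8}.\tag{11}$$

*Step 2: simulation.* By Theorem 1, $J_t\preceq CF_\circ(M^{(t)})$ for designs $M^{(t)}$ determined by $z_{<t}$. The matrix $M^{(0)}=\alpha^2I/n$ is also a design, and $M^{(0)}\preceq2F_\circ(M^{(0)})$. Designs form a convex set and $F_\circ$ is concave, so
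$$\Lambda\preceq C\Delta F_\circ(M(z)),\qquad M(z)=\frac12\Big(M^{(0)}+\frac1\Delta\sum_{t=1}^\Delta M^{(t)}\Big).$$

The law of $z$ does not depend on $D$. In the Gaussian problem with $m=C\Delta$, the statistician can therefore draw $z$ and use the design $M(z)$. By adding noise to the observation, they obtain $D+\Lambda^{-1/2}\zeta$.

They add $\theta^\circ+\widehat h$ and truncate to $[0,1]^E$. They then draw $\Delta$ networks with this parameter, and run the rest of the mechanism and the test. By (11), each error probability is within $\mathsf P\Delta^{-1/8}$ of the prior average of the original one. This proves the lower bound. ∎

**Proof of Theorem 5, upper bound.** Fix a design $M$ at $\theta^\circ$ and put $m=\lfloor\Delta/2\rfloor$. We construct a vector that is within total variation $\mathsf Pm^{-1/2}$ of
$$\sqrt{cm/\ell_n}\,F_\circ(M)^{1/2}D+\zeta.\tag{12}$$
Applying a nearly optimal random design and Gaussian test then proves the claim.

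Use the first $m$ networks to query single edges in rotation, by randomised response. This gives $\widehat\theta\in\Theta_\rho$ with $\mathbb E\|\widehat\theta-\theta\|^2\le\mathsf P/m$. The matrix $M/4$ is a design at $\widehat\theta$, and $F_{\widehat\theta}(M/4)\succeq F_\circ(M)/4$.

Apply Lemma 7 at $\widehat\theta$ with this design, and let $\Sigma\preceq I$ be the covariance of $U$ at $\widehat\theta$. Run this protocol on $m$ further networks from each distribution. Let $W$ be the difference of the two sums of $U$, divided by $\sqrt m$.

Condition on $\widehat\theta$ and put $x=\|\widehat\theta-\theta\|+\|D\|$. The first two moments of $U$ are multi-affine in the parameter, with derivatives of order at most two bounded by $\mathsf P$. So $W$ has mean $\sqrt m\,BD+O(\mathsf P\sqrt m\,x^2)$ and covariance $2\Sigma+O(\mathsf Px)$.

Add independent $\mathcal N(0,3I-2\Sigma)$ noise. This noise contains a standard Gaussian component, which turns any $[0,1]$-valued test function into one whose first three directional derivatives are bounded by $C$. Replacing the summands one at a time by Gaussians (Lindeberg's method) bounds the total variation distance from $\mathcal N(\sqrt m\,BD,3I)$ by
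$$\mathsf P\big(m^{-1/2}+x+\sqrt m\,x^2\big).$$
The expectation of this bound is at most $\mathsf Pm^{-1/2}$. Since $B^\top B\succeq c\,\ell_n^{-1}F_\circ(M)$, a linear map and further noise produce (12). ∎

**Proof of Theorem 6.** Put $\delta=\kappa_0\rho$, and write $D^\sigma$ for the change indexed by $\sigma$. The assumption $\Delta\lambda\le c\sqrt p$ allows us to take $R=n/\alpha$, so $\omega\le1/4$.

*(a)* Fix a design and let $G=C\Delta F_\circ(M)$. For uniform $\sigma$ we have $\mathbb E[D^\sigma(D^\sigma)^\top]=\delta^2I$. By (8),
$$\mathbb E\|\delta GD^\sigma\|^2=\delta^4\operatorname{tr}(G^2)\le C\Delta^2\lambda^2/p\le Cc^2.$$
The event $\mathcal E=\{\|\delta GD^\sigma\|^2\le c\}$ therefore has probability at least $1-Cc$.

Let $\sigma'$ be an independent copy of $\sigma$. Under the prior conditioned on $\mathcal E$, the Gaussian likelihood ratio has second moment at most
$$\mathbb P(\mathcal E)^{-2}\,\mathbb E\big[1\{\sigma'\in\mathcal E\}\exp\{(D^\sigma)^\top GD^{\sigma'}\}\big].$$
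Given $\sigma'\in\mathcal E$, the exponent $Q$ is a centred quadratic polynomial in $\sigma$, with variance at most $c$. Bonami's inequality gives $\|Q\|_k\le(k-1)\|Q\|_2$ for $k\ge2$ (O'Donnell, 2014, Chapter 9). Expanding the exponential yields $\mathbb Ee^Q\le1+Cc$.

For small $c$, the unconditioned mixture is thus within total variation $1/4$ of the null, whatever the design. Hence $\mathcal G(\mathcal D_1,C\Delta)\ge3/4$, and Theorem 5 applies.

*(b)* The two conditions on $\Delta\lambda$ force $n$ to be large. Split the data into $\lceil\log_2n\rceil+1$ rounds. In each round, carry out the construction of (12) with $m\asymp\Delta/\log n$. The total approximation error is negligible.

Given the current vector $s\in\{\pm1\}^n$, use the design
$$M_i=\frac{\alpha^2\,w_iw_i^\top}{2\max(1,n\rho)},\qquad(w_i)_{ij}=s_j.$$
Put $q=\langle s,\sigma\rangle$. Since $m\lambda$ exceeds a large constant, (2) and (12) allow us to generate, under $D^\sigma$,
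$$y_i=\frac an\,\sigma_i(q-s_i\sigma_i)+\zeta_i,\qquad i=1,\dots,n,$$
where the $\zeta_i$ are independent standard normal variables and $a$ is a large absolute constant. Under $D=0$, the same construction gives $y_i=\zeta_i$. The next vector is $s'=\operatorname{sign}(y)$.

Start from a uniform $s$. With probability at least $0.95$ we have $|q|\ge c_0\sqrt n\ge2$, for an absolute $c_0>0$. By symmetry, take $q>0$.

For $x\ge0$ we have $2\Phi(x)-1\ge\frac23\min(x,1)$. The next overlap $q'$ therefore has mean at least $\frac23\min(aq/2,n)$ and variance at most $n$. By Chebyshev's inequality,
$$\mathbb P\{q'<\min(aq/6,n/3)\}\le\frac n{\min(aq/6,n/3)^2}.$$
For $a\ge12$, the overlap at least doubles in each round until it reaches $n/3$. The failure probabilities sum to at most $C/(ac_0)^2+C\log n/n\le0.05$.

In the last round, $\langle s,y\rangle/\sqrt n$ is standard normal under $D=0$. Under $D^\sigma$, on the event $q\ge n/3$, it is normal with variance one and mean $a(q^2-n)/n^{3/2}\ge c\sqrt n$. Rejecting when it exceeds $2$ gives risk at most $1/4$. ∎
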